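\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\AAA{\mathbb A}
\newcommand\CC{\mathbb C}
\newcommand\KK{\mathbb K}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}

\newcommand\sC{\mathcal C}
\newcommand\sE{\mathcal E}
\newcommand\sH{\mathcal H}
\newcommand\sL{\mathcal L}
\newcommand\sM{\mathcal M}
\newcommand\sO{\mathcal O}
\newcommand\sS{\mathcal S}
\newcommand\sT{\mathcal T}
\newcommand\sU{\mathcal U}
\newcommand\sX{\mathcal X}
\newcommand\sY{\mathcal Y}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gal}{\operatorname{Gal}}
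\newcommand{\HS}{\operatorname{HS}}

\numberwithin{equation}{section}

\title[Smooth limits of hypersurfaces of prime degree]{Smooth limits of hypersurfaces of prime degree with base point free double hyperplane class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Mori asked in 1975 whether a smooth limit $X$ of hypersurfaces of prime degree and of dimension at least three is again a hypersurface. The answer is known to be positive if the limit $L$ of the hyperplane class has no base points. In the counterexamples of Griffin and Horikawa, of dimensions one and two, $|L|$ has a base point while $|2L|$ has none.

We show, over the complex numbers, that the answer is positive for every prime and in every dimension at least three as soon as $|2L|$ has no base points. If the limit linear system maps $X$ onto a hypersurface of degree $k$, then $2$ can be replaced by any prime power not exceeding $k$. Without such an assumption the question remains open.

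For the proof we extend $X$ to a degeneration of projective space whose graded ring is factorial. Limits of secant lines give a fibration of the affine cone by affine lines, and the resulting shape of the Hilbert series contradicts Kodaira vanishing.
\end{abstract}
\maketitle

\section{Introduction}

A smooth limit of smooth hypersurfaces need not be a hypersurface: plane quartics specialize to hyperelliptic curves of genus three. Mori \cite{mori} observed that the same happens in every dimension when the degree is a composite number $ab$, the limit being a cyclic cover of degree $a$ of a hypersurface of degree $b$. He then asked \cite[p.~642]{mori} whether, in dimension $n\geq 3$, every smooth limit of hypersurfaces of \emph{prime} degree $p$ is a hypersurface.

The restriction on the dimension is necessary. Horikawa \cite{horikawa} found smooth limits of quintic surfaces whose canonical system has a base point, and Griffin \cite{griffin} described families of plane quintics with hyperelliptic limit. More recently DeVleming and Stapleton \cite{DS} constructed nonplanar limits of plane curves for every Markov number greater than $2$. In dimension three there is an example due to Reid, a limit of quintics with two nodes, for which we refer to \cite{OS}.

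A positive answer for $p=2$ follows from \cite{KO}, and for $p=3$ from the work of Fujita \cite{fujita}. Ottem and Schreieder \cite{OS} settled the case $p=5$ in all dimensions, and the case of septic threefolds. They also proved that the answer is positive for an arbitrary prime if the limit $L$ of the hyperplane class has no base points; finite maps which deform to hypersurface embeddings were studied in general by Catanese and Lee \cite{CL}. So the difficulty lies in the base points of $|L|$. In \cite{OS} these are excluded by an analysis of the possible images, which relies on the degree being small.

In the present article we treat all primes and all dimensions at once, under an assumption which allows base points. Note that $|2L|$ is base point free both for Griffin's curves, where $2L$ is the canonical class, and for Horikawa's surfaces, where it is the bicanonical class. Our main result says that no example with this property exists in higher dimension. We denote by $\phi\colon X\dashrightarrow\PP^{n+1}$ the rational map given by the limits of the linear forms.

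\begin{theorem}\label{main}
Let $X$ be a smooth limit of complex hypersurfaces of prime degree $p$ and dimension $n\geq3$. Assume that
\begin{enumerate}
\item[(i)] either $|2L|$ is base point free, or
\item[(ii)] the closure of the image of $\phi$ is a hypersurface of degree $k$, and $|mL|$ is base point free for some prime power $m\leq k$.
\end{enumerate}
Then $|L|$ embeds $X$ as a hypersurface of degree $p$ in $\PP^{n+1}$.
\end{theorem}

\begin{corollary}\label{family}
Let $(X_b,L_b)$ be a smooth projective family of polarized manifolds of dimension $n\geq3$ over a connected complex variety, such that all the systems $|2L_b|$ are base point free. If one member is a hypersurface of prime degree with its hyperplane bundle, then so are all the members.
\end{corollary}

We stress that this is a partial answer to Mori's question, since we do not know how to remove the assumption on the base points (see Remark \ref{last}). On the other hand, in case (i) nothing is required of the base locus of $|L|$ or of the image of $\phi$. In neither case do we suppose that the Hilbert function is constant in the family.

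The starting point of the proof is the interpretation of a variety having $X$ as a hyperplane section as a deformation of negative weight of the cone over $X$, which goes back to Schlessinger and Pinkham (\cite{schlessinger,pinkham}, see also \cite{reid}). The general member of our family has such an extension, namely $\PP^{n+1}$. After a suitable rescaling these extensions converge to a nontrivial extension $Y$ of $X$. It is a normal degeneration of $\PP^{n+1}$ with isolated singularities, and its graded ring $S$ is factorial. Log terminal degenerations with isolated singularities were proposed in \cite{DS} as a place to look for counterexamples; our $Y$ is not known to be log terminal, or even Cohen--Macaulay.

We then let lines of $\PP^{n+1}$ degenerate, and find that $Y$ is covered by curves of very small degree. Under the assumptions of the theorem they give a fibration $\Spec S\to\Spec B$ by affine lines. The approximate roots of Abhyankar and Moh \cite{AM} provide an explicit basis of $S$ over $B$. This basis has two consequences. It produces many zeros of the Hilbert series of $X$, and it extends Kodaira vanishing to many intermediate degrees, in which the Hilbert function therefore cannot jump. When $p$ is prime the two are incompatible.

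\section{Preliminaries}

\subsection{Notation}
We put $A=\CC[[t]]$ and $K=\CC((t))$. A \emph{smooth limit} of hypersurfaces of degree $p$ is the special fibre $X$ of a smooth projective morphism $\sX\to\Spec A$ whose generic fibre is a hypersurface $\{F=0\}\subset\PP^{n+1}_K$ of degree $p$. Throughout, $p$ is a prime and $n\geq3$.

The bundle $\sO(1)$ extends to a line bundle $\sL$ on $\sX$, unique up to isomorphism, and $L$ is the restriction of $\sL$ to $X$. We write
\[
R=\bigoplus_{r\geq0}H^0(X,rL).
\]
The image $V\subset R_1$ of $H^0(\sX,\sL)$ has dimension $n+2$ and defines the map $\phi$. Adjoining a root of $t$ to $A$ does not change $X$, $L$ or $V$.

The Hilbert series of a graded module $M$ is $\HS_M(z)=\sum_r(\dim M_r)z^r$.

\subsection{Smooth limits and their graded rings}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $\Pic X=\ZZ L$, the class $L$ is ample, $L^n=p$, and $K_X=(p-n-2)L$.
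\item[(ii)] $H^1(X,rL)=0$ unless $0<r<p-n-2$.
\item[(iii)] If $H^1(X,rL)=0$, then $R_r=H^0(\sX,\sL^r)\otimes_A\CC$, and $\dim R_r$ is the coefficient of $z^r$ in $(1-z^p)/(1-z)^{n+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hodge numbers are constant in the family, so $H^i(X,\sO_X)=0$ for $0<i<n$. By the Lefschetz theorem and smooth proper base change, $H^2(X,\ZZ)$ is freely generated by $c_1(L)$. Hence $\Pic X=\ZZ L$, and $L$, being effective, is ample. The two formulas in (i) are inherited from the generic fibre. Part (ii) follows from Kodaira vanishing, Serre duality and the vanishing just noted. Part (iii) is cohomology and base change.
\end{proof}

\begin{lemma}\label{free}
\begin{enumerate}
\item[(i)] If $|L|$ is base point free, or if $p=2$, then $|L|$ embeds $X$ as a hypersurface of degree $p$.
\item[(ii)] If $V$ has a base point and the closure of the image of $\phi$ is a hypersurface of degree $k$, then $2\leq k<p$.
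\end{enumerate}
\end{lemma}

\begin{proof}
The first case of (i) is proved in \cite[\S2.3]{OS}. If $p=2$, then $-K_X=nL$ and $X$ is a quadric by \cite{KO}.

In (ii) we have $k\geq2$ because the image lies in no hyperplane. Outside the base locus, $n$ general members of $V$ meet in $k\deg\phi$ points. As $L^{\oplus n}$ is ample, the base locus gives a strictly positive contribution to the intersection number $L^n=p$ (see \cite[Theorem 12.1]{fulton}).
\end{proof}

\begin{lemma}\label{wahl}
Let $T=\bigoplus_{l\geq0}R_{lp}$, graded by $l$. Then $T$ has no nonzero derivation of negative degree.
\end{lemma}

\begin{proof}
A derivation of degree $-l$ gives a section of an extension of $T_X(-lpL)$ by $\sO_X(-lpL)$. By Wahl's theorem \cite{wahl}, if the tangent bundle of a projective manifold of dimension $n\geq2$ contains an ample line bundle, then the pair is $(\PP^n,\sO(1))$. Since $lp\geq2$, the section is zero.
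\end{proof}

\section{Deformations of the cone}\label{seccone}

In this section we construct the degeneration $Y$. The primality of $p$ plays no role yet. Since the sections of $rL$ need not lift to $\sX$ for small $r$, we begin with the degrees divisible by $p$.

\subsection{A nontrivial extension}
Let $\sT=\bigoplus_lH^0(\sX,\sL^{lp})$, and let $\sU_K$ be the $p$-th Veronese subring of the coordinate ring of $\PP^{n+1}_K$. Both are graded by $l$, so that $F$ has degree one. We have $\sU_K/(F)=\sT\otimes_AK$ and, by Lemma \ref{basic}, $\sT/t\sT=T$.

\begin{proposition}\label{extension}
After adjoining a root of $t$ and multiplying $F$ by an element of $K^*$, there is a finitely generated graded $A$-subalgebra $\sU\subset\sU_K$ containing $F$ such that
\begin{enumerate}
\item[(i)] $\sU[1/t]=\sU_K$, $\sU$ is a free $A[F]$-module, and $\sU/F\sU=\sT$;
\item[(ii)] for $U=\sU/t\sU$, the surjection $U\to U/FU=T$ has no section as a homomorphism of graded algebras.
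\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sT=A[y_1,\dots,y_r]/(f_\alpha)$ with homogeneous generators and finitely many homogeneous relations. Choose a graded $A$-submodule $M\subset A[y]$ which maps isomorphically onto $\sT$, and identify it with $\sT$.

Let $\eta=(\eta_i)$ be homogeneous lifts of the $y_i$ to $\sU_K$. As $F$ is not a zero divisor, every element of $\sU_K$ is uniquely a sum $\sum_lF^lg_l(\eta)$ with $g_l\in M\otimes K$. In particular
\begin{equation}\label{expansion}
f_\alpha(\eta)=\sum_{l\geq1}F^lg_{\alpha l}(\eta).
\end{equation}
Let $g_l$ denote the vector $(g_{\alpha l})_\alpha$; it vanishes for large $l$. For $l\geq1$ the Jacobian matrix of the $f_\alpha$ gives a map of free $A$-modules of finite rank
\[
J_l\colon\bigoplus_i\sT_{\deg y_i-l}\longrightarrow\bigoplus_\alpha\sT_{\deg f_\alpha-l}.
\]
The kernel of its reduction modulo $t$ is the space of derivations of $T$ of degree $-l$, which is zero by Lemma \ref{wahl}. Hence the image of $J_l$ has a direct complement $\sE_l$.

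Replacing $\eta$ by $\eta+F^lh(\eta)$ leaves $g_1,\dots,g_{l-1}$ unchanged and replaces $g_l$ by $g_l+J_lh$. Doing so for $l=1,2,\dots$, we achieve $g_l\in\sE_l\otimes K$ for every $l$.

The $g_l$ are not all zero. Otherwise $\sU_K$ would be a polynomial ring in $F$ over $\sT\otimes K$, and $\PP^{n+1}_K$ would be the projective cone over the generic fibre polarized by $\sO(p)$, which is singular at its vertex.

Multiplying $F$ by $\lambda\in K^*$ multiplies $g_l$ by $\lambda^{-l}$. So, after adjoining a root of $t$, we can arrange that $g_l\in\sE_l$ for all $l$, and that some reduction $\bar g_l$ modulo $t$ is nonzero. Put $\sU=A[\eta,F]$. From (\ref{expansion}) we get, by induction on the degree, $\sU=\bigoplus_lF^lM(\eta)$. This proves (i).

Suppose that $y\mapsto\eta+\sum_{l\geq1}F^lh_l(\eta)$ defines a section $T\to U$, and let $l$ be the least index for which $\bar g_l$ or $h_l$ is nonzero. The relations $f_\alpha=0$, read modulo $F^{l+1}$, give $\bar g_l+\bar J_lh_l=0$. By the choice of $\sE_l$ both terms vanish. Since $\bar J_l$ is injective, this contradicts the choice of $l$.
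\end{proof}

\subsection{The graded ring of the extension}
Since $U/FU=T$ is a normal domain, so is $U$ (apply \cite[5.12.7]{EGA} at the vertex), and hence so is $\sU$. Put $\sY=\Proj\sU$ and $Y=\Proj U$. The generic fibre of $\sY$ is $\PP^{n+1}_K$.

At each point of $\sY$ the degrees of the nonvanishing homogeneous elements have greatest common divisor one: off $\sX$ we have $F$, and on $\sX$ we use that $\sL$ is ample. Hence $\sO_\sY(1)$ is invertible and $\sX=\{F=0\}$ is an ample Cartier divisor. By normality, $\sU$ and $U$ are the rings of sections of $\sO_\sY(\sX)$ and $\sO_Y(X)$.

It follows that $Y$ is smooth along $X$, so that its singular locus $Z$ is finite. Put $Y^\circ=Y\setminus Z$ and $\sY^\circ=\sY\setminus Z$. The latter is smooth over $A$ with irreducible special fibre, so $\Pic\sY^\circ\cong\Pic\PP^{n+1}_K$. Let $\sH$ be the extension of $\sO_{\PP^{n+1}}(1)$, and let $H$ be its restriction to $Y^\circ$. Then
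\[
\sH^p\cong\sO_{\sY^\circ}(\sX),\qquad\sH|_\sX\cong\sL,\qquad\omega_{Y^\circ}\cong H^{-n-2}.
\]
We define
\[
\sS=\bigoplus_{r\geq0}H^0(\sY^\circ,\sH^r),\qquad S=\bigoplus_{r\geq0}H^0(Y^\circ,H^r),
\]
and we identify their $p$-th Veronese subrings with $\sU$ and $U$. From now on $F$ has degree $p$. The powers of $\sH$ and $H$ extend to coherent reflexive sheaves, so $\sS$ and $S$ are finite over $\sU$ and $U$ respectively. Moreover $\sS/t\sS$ is a subring of $S$ which contains $U$.

Fix an $A$-basis $x_0,\dots,x_{n+1}$ of $\sS_1$, so that $\sS[1/t]=K[x_0,\dots,x_{n+1}]$. We use the same letters for the images in $S$. Every homogeneous element of $S$ is multiplied into $U$ by a power of $x_0$. Hence $S$ is finite and birational over $\sS/t\sS$.

Finally, let $\sC^\circ\to\sY^\circ$ be the complement of the zero section in the total space of $\sH^{-1}$. Its special fibre $C^\circ$ is an open subset of $\Spec S$ whose complement has dimension at most one.

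\begin{proposition}\label{ringS}
\begin{enumerate}
\item[(i)] The restriction $S\to R$ has kernel $FS$. It is bijective in degrees $r<p$ and surjective in large degrees. In particular $x_0,\dots,x_{n+1}$ restrict to a basis of $V$.
\item[(ii)] $S$ is a unique factorization domain.
\item[(iii)] $S$ is not a polynomial ring in $F$ over a graded subalgebra.
\item[(iv)] If $V$ has a base point, then $x_0,\dots,x_{n+1}$ are algebraically dependent in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii) we follow the usual proof of the Grothendieck--Lefschetz theorem. Let $\sM$ be a reflexive sheaf of rank one on $Y$ with $\sM|_X\cong\sO_X(rL)$, where $r\leq p$. It has depth at least two at closed points, so $H^1(Y,\sM(-lX))=0$ for $l\gg0$ by the lemma of Enriques--Severi--Zariski. By Lemma \ref{basic}, $H^1(X,(r-lp)L)=0$ for $l\geq1$. Descending induction on $l$ gives $H^1(Y,\sM(-X))=0$. Thus $H^0(Y,\sM)\to H^0(X,rL)$ is onto. Together with Serre vanishing this proves (i).

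If $r=0$, the section $1$ lifts to a section of $\sM$ whose divisor does not meet the ample divisor $X$, and is therefore empty. Since $\Pic X=\ZZ L$, we conclude that $\Pic Y^\circ=\ZZ H$. Hence $\Pic C^\circ=0$, and the normal domain $S$ has trivial class group.

If $S=B[F]$ as in (iii), the $p$-th Veronese subring of $B$ would map isomorphically onto $T$, against Proposition \ref{extension}(ii).

For (iv), the form $dx_0\wedge\dots\wedge dx_{n+1}$ on $C^\circ$ has weight $n+2$, so it corresponds to a section of $\omega_{Y^\circ}\otimes H^{n+2}\cong\sO_{Y^\circ}$. It is thus either zero or nowhere zero. All the $x_i$ vanish on the fibre of $C^\circ$ over a base point of $V$, so the form vanishes along this fibre. Hence it is zero.
\end{proof}

\section{Curves of small degree}\label{seccurves}

From now on we assume that $V$ has a base point and that $p\geq3$. If the closure of the image of $\phi$ is a hypersurface, we let $k$ be its degree; otherwise we put $k=2$. In both cases $2\leq k<p$, by Lemma \ref{free}.

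\subsection{Limits of secant lines}

\begin{definition}
The slope of a nonconstant morphism $\gamma\colon\AAA^1\to\Spec S$ is
\[
\beta(\gamma)=\max_f\frac{\deg\gamma^*f}{\deg f},
\]
where $f$ runs over the homogeneous elements of $S$ of positive degree.
\end{definition}

The maximum is attained on a finite set of generators, and it is positive.

\begin{lemma}\label{slope}
For all $l\gg0$, a general $f\in S_{lp}$ satisfies $\deg\gamma^*f=lp\,\beta(\gamma)$. In particular $p\,\beta(\gamma)$ is an integer.
\end{lemma}

\begin{proof}
The homogeneous elements with $\deg\gamma^*f<\beta(\gamma)\deg f$ span a prime ideal of $S$ which does not contain $S_+$. It defines a point of $\Proj S=Y$, and for $l\gg0$ this is not a base point of $|lX|$. The last assertion follows by taking two consecutive values of $l$.
\end{proof}

\begin{proposition}\label{secant}
For every nonempty open subset $\Omega\subset\Spec S$ there is a nonconstant morphism $\gamma\colon\AAA^1\to\Spec S$ with $\gamma(0)\in\Omega$ and $\beta(\gamma)\leq1/k$.
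\end{proposition}

\begin{proof}
We may assume that $\Omega\subset C^\circ$, and that $\Spec S\to\Spec(\sS/t\sS)$ is an isomorphism over the image of $\Omega$. Let $\Sigma\subset\AAA^{n+2}$ be the closure of the image of $x=(x_0,\dots,x_{n+1})$ on $\Spec S$. By Proposition \ref{ringS}, $\Sigma$ is an irreducible cone which lies in no hyperplane and is different from $\AAA^{n+2}$.

An $A$-point of $\sC^\circ$ gives a homomorphism $\sS\to A$. This is the evaluation of polynomials at a vector of $A^{n+2}$, which we identify with the point.

{\bf Step 1.} There are $k$ collinear $A$-points $o_1,\dots,o_k$ of $\sC^\circ$ with reductions $\bar o_i\in\Omega$, such that the $x(\bar o_i)$ are distinct and the line through them is not contained in $\Sigma$.

For $k=2$, a general secant of $\Sigma$ is not contained in $\Sigma$, as $\Sigma$ is not linear. So it suffices to lift two general points of $\Omega$, which is possible because $\sC^\circ$ is smooth over $A$.

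For $k>2$, the cone $\Sigma$ contains the cone over the image of $\phi$, so it is a hypersurface of degree $k$. Choose the basis $x$ so that its equation is monic in $x_0$, and put $x'=(x_1,\dots,x_{n+1})$. Shrink $\Omega$ so that $x'$ is smooth on it. Over a general $c\in\CC^{n+1}$ there are $k$ distinct points of $\Sigma$, and they are of the form $x(\bar o_i)$ with $\bar o_i\in\Omega$. The map $x'\colon\sC^\circ\to\AAA^{n+1}_A$ is smooth at $\bar o_i$. By Hensel's lemma, $\bar o_i$ lifts to an $A$-point $o_i$ with $x'(o_i)=c$.

{\bf Step 2.} Put $\ell(\lambda)=o_1+\lambda(o_2-o_1)$. Then $o_i=\ell(\lambda_i)$, where the $\lambda_i\in A$ are distinct modulo $t$. Let $\bar A$ be the valuation ring of an algebraic closure $\bar K$ of $K$. For $f$ in a finite set of generators of $\sS$ containing the coordinates, and for $\epsilon\in\bar K$, consider the polynomials
\[
f(\ell(\lambda_i+\epsilon\lambda))\in\bar K[\lambda].
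\]
Their constant terms lie in $A$. Choose $\epsilon=\epsilon_i$ such that all their other coefficients lie in $\bar A$ and one of these is a unit. We obtain a homomorphism $\sS\to\bar A[\lambda]$, whose reduction is a nonconstant morphism $\AAA^1\to\Spec(\sS/t\sS)$. By the choice of $\Omega$ and the normality of $\AAA^1$, it lifts to a morphism $\gamma_i\colon\AAA^1\to\Spec S$ with $\gamma_i(0)=\bar o_i$.

Looking at the coordinates we see that $\epsilon_i\in\bar A$. If $\epsilon_i$ were a unit, $x\circ\gamma_i$ would parametrize the line of Step 1, which does not lie in $\Sigma$. So no $\epsilon_i$ is a unit, and the discs $\lambda_i+\epsilon_i\bar A$ are pairwise disjoint.

{\bf Step 3.} Recall that $\sS_{lp}\to S_{lp}$ is onto. By Lemma \ref{slope}, for large $l$ there is $f\in\sS_{lp}$ whose reduction satisfies $\deg\gamma_i^*f=lp\,\beta(\gamma_i)$ for all $i$. If a polynomial over $\bar A$ has nonzero reduction, its number of roots in $\bar A$ is the degree of the reduction. Hence $f\circ\ell$ has $lp\,\beta(\gamma_i)$ roots in the $i$-th disc. As $f\circ\ell$ is nonzero of degree at most $lp$, we get $\sum_i\beta(\gamma_i)\leq1$. One of the $\gamma_i$ is therefore as required.
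\end{proof}

\subsection{A fibration by affine lines}
For the rest of the paper we make the following assumption.
\begin{equation}\label{hyp}
|mL|\text{ is base point free, where $m$ is a power of a prime $q$ and }2\leq m\leq k.
\end{equation}
Note that $m<p$, and so $q\neq p$.

\begin{proposition}\label{fibration}
There is a normal graded subalgebra $B\subset S$, with field of fractions $\KK$, such that
\begin{enumerate}
\item[(i)] $B$ is finite over a polynomial ring in $n+1$ elements of degree $m$, and $S$ is finite over the polynomial ring $B[F]$;
\item[(ii)] $S\otimes_B\KK=\KK[u]$ for a homogeneous element $u\in S$;
\item[(iii)] the degree $j$ of $F$ as a polynomial in $u$ is $q^s$, with $s\geq1$;
\item[(iv)] $B$ is a unique factorization domain, and its prime elements are prime in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\theta_0,\dots,\theta_n\in S_m=R_m$ without common zeros on $X$. Then $S/FS\subset R$ is finite over $\CC[\theta]$, so $S$ is finite over the polynomial ring $\CC[\theta,F]$. By Proposition \ref{ringS}(i) we have $\dim S_r\sim r^{n+1}/(n+1)!$. Therefore
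\begin{equation}\label{rank}
[\Frac S:\CC(\theta,F)]=p\,m^{n+1}.
\end{equation}
Let $\KK$ be the algebraic closure of $\CC(\theta)$ in $\Frac S$, and let $B$ be the integral closure of $\CC[\theta]$ in $\KK$. It is a graded subalgebra of $S$, and (i) holds. Since $B[F]$ is normal, $S\cap\KK(F)=B[F]$, and so $S\cap\KK=B$.

The generic fibre of $\Spec S\to\Spec B$ is a smooth, geometrically irreducible affine curve. Let $\gamma$ be as in Proposition \ref{secant}. Since $\beta(\gamma)\leq1/m$, and $p\,\beta(\gamma)$ is an integer while $p/m$ is not, we have $\beta(\gamma)<1/m$. Hence the $\gamma^*\theta_i$ are constant, and $\gamma$ maps into a fibre. As $\Omega$ is arbitrary, we can take this fibre to be smooth and irreducible, with the same genus and the same number of punctures as the geometric generic fibre. Being dominated by $\AAA^1$, it has genus zero and one puncture. So the generic fibre is the complement of a $\KK$-rational point in a curve of genus zero, that is, $S\otimes_B\KK=\KK[u]$.

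For $f\in S\setminus B$ we have $\deg_uf=[\Frac S:\KK(f)]$, which is invariant under the action of $\CC^*$. The elements with $\deg_uf\leq1$ thus form a graded subspace of $S$, and we may take $u$ to be a homogeneous element of $S$. This proves (ii).

We can also choose $\gamma$ in a fibre on which $F$ has degree $j$. Then $j\leq\deg\gamma^*F\leq p\,\beta(\gamma)<p$. By (\ref{rank}), $j$ divides $p\,m^{n+1}$, so it is a power of $q$. If $j=1$, then $S=B[F]$, which is excluded by Proposition \ref{ringS}(iii). This proves (iii).

Finally, a divisor in $S$ of a nonzero element of $B$ has degree zero in $u$, so it lies in $S\cap\KK=B$. Now (iv) follows from Proposition \ref{ringS}(ii).
\end{proof}

\section{Approximate roots}\label{secroots}

We want to write down a basis of $S$ over $B$. Let $P_s\in\KK[u]$ be the monic polynomial proportional to $F$. For $i=s-1,\dots,0$, let $P_i$ be the \emph{approximate $q$-th root} of $P_{i+1}$ in the sense of \cite{AM}. This is the unique monic polynomial of degree $q^i$ such that
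\[
\deg_u(P_{i+1}-P_i^q)<(q-1)q^i.
\]
By uniqueness, the $P_i$ are homogeneous for the action of $\CC^*$. Clearing denominators and removing the prime factors which lie in $B$, we find a homogeneous element $v_i\in S\cap\KK^*P_i$ which is divisible by no prime of $B$. We can take $v_s=F$, since $F$ is a prime of $S$ not in $B$.

For an integer $l=l_0+l_1q+\dots+l_sq^s$, with $0\leq l_i<q$ for $i<s$ and $l_s\geq0$, put
\[
b_l=v_0^{l_0}v_1^{l_1}\cdots v_s^{l_s}.
\]
This element has degree $l$ in $u$.

\begin{proposition}\label{basis}
The elements $b_l$, $l\geq0$, form a basis of the $B$-module $S$.
\end{proposition}

Bases with one element in each degree are studied in the theory of locally nilpotent derivations (cf. \cite{freudenburg}). The minimal polynomials used below are closely related to MacLane's key polynomials \cite{maclane}.

\begin{proof}
The $b_l$ form a $\KK$-basis of $\KK[u]$. Fix a prime $\xi$ of $B$, and let $|\cdot|$ be the $\xi$-adic absolute value of $\Frac S=\KK(u)$. Then $|b_l|=1$ for all $l$. We shall prove that
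\begin{equation}\label{orthonormal}
\Bigl|\sum_lc_lb_l\Bigr|=\max_l|c_l|\qquad(c_l\in\KK).
\end{equation}
This suffices, because then the coefficients of an element of $S$ have no pole along any prime of $B$.

{\bf Step 1.} We describe $|\cdot|$ in terms of the roots of $F\in\KK[u]$. Extend the absolute value from $\KK$ to an algebraic closure $\bar\KK$. For $\alpha\in\bar\KK$ and $\rho>0$, let $|\cdot|_{\alpha,\rho}$ be the absolute value of $\bar\KK(u)$ given by
\[
\Bigl|\sum_hc_h(u-\alpha)^h\Bigr|_{\alpha,\rho}=\max_h|c_h|\rho^h.
\]
If $\alpha$ is a root of $F$, there is a unique radius $\rho(\alpha)$ with $|F|_{\alpha,\rho(\alpha)}=1$. We then have $|F-c|_{\alpha,\rho(\alpha)}=\max(1,|c|)$ for all $c\in\bar\KK$. So $|\cdot|_{\alpha,\rho(\alpha)}$ restricts on $\KK(F)$ to the absolute value attached to the prime $\xi B[F]$. Now $S$ is the integral closure of $B[F]$ in $\KK(u)$, and $\xi S$ is the only prime above $\xi B[F]$. Hence $|\cdot|_{\alpha,\rho(\alpha)}$ restricts to $|\cdot|$ on $\KK(u)$, for every root $\alpha$.

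Any two extensions of $|\cdot|$ to the Galois extension $\bar\KK(u)$ of $\KK(u)$ are conjugate. So for two roots $\alpha,\alpha'$ there is $\tau\in\Gal(\bar\KK/\KK)$ with $|\tau g|_{\alpha',\rho(\alpha')}=|g|_{\alpha,\rho(\alpha)}$ for all $g$. Taking $g$ constant, we see that $\tau$ lies in the subgroup $\Gamma$ of isometries. Taking $g$ linear, we see that $\rho(\alpha)=\rho(\alpha')$ and $|\tau\alpha-\alpha'|\leq\rho(\alpha)$. We call this common radius $\rho_0$.

{\bf Step 2.} For $\rho\geq\rho_0$, a \emph{$\rho$-disc} is a closed disc of radius $\rho$ in $\bar\KK$ containing a root of $F$. By Step 1, $\Gamma$ permutes the $\rho$-discs transitively. Their number $N(\rho)$ thus divides $j$, and is a power of $q$. It equals $1$ for large $\rho$.

A monic polynomial $g\in\KK[u]$ of degree $l$ has the same number $\nu_g(\rho)$ of roots in each $\rho$-disc, so that $\nu_g(\rho)\leq\lfloor l/N(\rho)\rfloor$. Factoring $g$ in order to compute $|g|_{\alpha,\rho_0}$, we find
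\[
\log|g|=l\log\rho_0+\int_{\rho_0}^\infty\bigl(l-\nu_g(\rho)\bigr)\frac{d\rho}{\rho}.
\]
Therefore
\[
\log|g|\geq w(l):=l\log\rho_0+\int_{\rho_0}^\infty\bigl(l-\lfloor l/N(\rho)\rfloor\bigr)\frac{d\rho}{\rho}.
\]
We say that $g$ is \emph{minimal} if equality holds. For instance, $P_s$ is minimal.

If $e$ divides $j$, then $N(\rho)$ either divides $e$ or is at least $qe$. It follows that
\begin{equation}\label{additive}
w(he+l)=h\,w(e)+w(l)\qquad\text{for }0\leq l<e,\ 0\leq h<q,
\end{equation}
and for $e=j$ the same holds for all $h\geq0$.

{\bf Step 3.} There are minimal polynomials of every degree.

By (\ref{additive}) it is enough to treat a degree $e$ dividing $j$. Let $\rho_1\geq\rho_0$ be the least radius with $N(\rho_1)\leq e$. For each $\rho_1$-disc $D$, let $\alpha_D$ be the arithmetic mean of the roots of $F$ in $D$. It lies in $D$, because nonzero integers have absolute value one. The polynomial
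\[
\prod_D(u-\alpha_D)^{e/N(\rho_1)}
\]
is $\Gamma$-invariant. The fixed field of $\Gamma$ is a henselization of $\KK$, in which $\KK$ is dense. By continuity of roots there is a monic $g\in\KK[u]$ of degree $e$ all of whose roots lie in the $\rho_1$-discs. Then $\nu_g(\rho)=e/N(\rho)$ for $\rho\geq\rho_1$, while $\lfloor e/N(\rho)\rfloor=0$ for $\rho_0\leq\rho<\rho_1$. So $g$ is minimal.

{\bf Step 4.} If $g_0,\dots,g_r$ are minimal and $\deg g_l=l$, then
\begin{equation}\label{orthogonal}
\Bigl|\sum_lc_lg_l\Bigr|=\max_l|c_lg_l|\qquad(c_l\in\KK).
\end{equation}
Indeed, call the sum $f$. The minimality of $g_r$ gives $|c_rg_r|\leq|f|$. Hence $|f-c_rg_r|\leq|f|$, and we conclude by induction on $r$.

{\bf Step 5.} All the $P_i$ are minimal.

Assume that $P_{i+1}$ is minimal, and let $g$ be minimal of degree $e=q^i$. Write
\[
P_{i+1}-g^q=\sum_{h<q}C_hg^h,\qquad C_h\in\KK[u],\quad\deg C_h<e.
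\]
The left hand side has absolute value at most $|g|^q$, since $P_{i+1}$ is minimal and $g^q$ is monic of the same degree. By (\ref{additive}), the products $g_lg^h$ with $l<e$ and $h<q$ are minimal. So (\ref{orthogonal}) gives $|C_{q-1}|\leq|g|$, and the Tschirnhausen transform $g+C_{q-1}/q$ is again minimal. If $C_{q-1}\neq0$, the binomial formula shows that replacing $g$ by this transform lowers the degree of $C_{q-1}$. After finitely many steps $C_{q-1}=0$, which means that $g=P_i$.

By Step 5 and (\ref{additive}), each $b_l$ is proportional to a minimal polynomial. Now (\ref{orthonormal}) is a special case of (\ref{orthogonal}).
\end{proof}

\section{The Hilbert series and the main theorem}\label{sechilbert}

\subsection{Vanishing in intermediate degrees}
Let $a_i$ and $e_l$ be the degrees of $v_i$ and $b_l$ in the graded ring $S$. Thus $e_0=0$ and $e_j=a_s=p$. We put
\[
a=p-e_{j-1},\qquad c=a_{s-1},\qquad j'=j/q,\qquad\Pi(z)=\sum_{l<j}z^{e_l}.
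\]
By the definition of the $b_l$ we have $e_{l+hj'}=e_l+hc$ for $l<j'$ and $h<q$. Hence
\begin{equation}\label{product}
\Pi(z)=\bigl(1+z^c+\dots+z^{(q-1)c}\bigr)\sum_{l<j'}z^{e_l}.
\end{equation}

\begin{lemma}\label{gaps}
We have $qc>p$, and $e_{l+1}-e_l\geq a$ for $0\leq l<j$.
\end{lemma}

\begin{proof}
In the basis of Proposition \ref{basis}, the coefficient of $v_{i+1}$ in $v_i^q$ is a nonzero homogeneous element of $B$. So its degree $\sigma_i=qa_i-a_{i+1}$ is nonnegative. In particular $qc\geq p$, and equality is impossible since $q$ does not divide $p$.

If $q^i$ is the largest power of $q$ dividing $l+1$, then
\[
e_{l+1}-e_l=a_i-(q-1)(a_0+\dots+a_{i-1})=a_0-\sigma_0-\dots-\sigma_{i-1}.
\]
This is least for $i=s$, that is, for $l=j-1$.
\end{proof}

\begin{proposition}\label{series}
There are polynomials $D_0,\dots,D_{j-1}$, involving only the monomials $z^r$ with $0<r<a-n-2$, such that
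\begin{equation}\label{Phi}
(1-z)^{n+2}\,\Pi(z)\HS_B(z)=1-z^p+(1-z)^{n+2}\sum_{l<j}z^{e_l}D_l(z).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{basis}, $S/FS$ is free over the normal ring $B$, with basis $b_0,\dots,b_{j-1}$. So it has depth at least two. As it has finite colength in $R$, it is equal to $R$. Thus $R\cong\bigoplus_{l<j}B(-e_l)$, and $\HS_R=\Pi\cdot\HS_B$. Taking local cohomology we get
\[
H^1(X,rL)\cong H^2_{B_+}(R)_r\cong\bigoplus_{l<j}H^2_{B_+}(B)_{r-e_l}.
\]
If $H^2_{B_+}(B)_r\neq0$, then both $H^1(X,rL)$ and $H^1(X,(r+p-a)L)$ are nonzero. By Lemma \ref{basic}(ii) this forces $0<r<a-n-2$. Consequently $H^1(X,rL)=0$ unless $0<r-e_l<a-n-2$ for some $l<j$. The assertion now follows from Lemma \ref{basic}(iii).
\end{proof}

By Proposition \ref{fibration}(i), the poles of $\HS_B$ are $m$-th roots of unity. They impose a condition on the degrees $e_l$.

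\begin{lemma}\label{poles}
If $\zeta$ is a pole of $\HS_B$, then $\Pi(\eta)=0$ for every power $\eta\neq1$ of $\zeta$.
\end{lemma}

\begin{proof}
We claim that $\zeta\in\CC^*$ fixes a closed point of $\Spec B$ other than the vertex. If not, for each homogeneous prime $\mathfrak p\neq B_+$ there is a homogeneous $f\notin\mathfrak p$ with $\zeta^{\deg f}\neq1$. Using
\[
\HS_{B/\mathfrak p}(z)=\HS_{B/(\mathfrak p,f)}(z)/(1-z^{\deg f}),
\]
prime filtrations and induction on the dimension, we would find that no finitely generated graded $B$-module has a Hilbert series with a pole at $\zeta$.

Consider the fibre of $\Spec R\to\Spec B$ over such a fixed point. Its coordinate ring has the basis $b_0,\dots,b_{j-1}$, so $\eta$ acts on it with trace $\Pi(\eta)$. But $\CC^*$ acts freely on the complement of the vertex in $\Spec R$, because $L$ is a line bundle. Hence $\eta$ permutes the local factors of this ring without fixing any of them, and the trace is zero.
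\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the conclusion fails. By Lemma \ref{free}(i), we have $p\geq3$ and $|L|$ has a base point, which is then a base point of $V$. In both cases of the theorem the assumption (\ref{hyp}) is satisfied, so all the results above apply. Let $\Phi(z)$ be the polynomial in (\ref{Phi}).

{\bf Step 1.} We have $a\geq n+4$.

Otherwise all the $D_l$ vanish and $\Phi=1-z^p$. Let $\zeta$ be a primitive root of unity of order $qc$. Since $qc>p>m$, it is neither a zero of $1-z^p$ nor a pole of $\HS_B$. But $\Pi(\zeta)=0$ by (\ref{product}), which contradicts (\ref{Phi}).

{\bf Step 2.} Put $p'=p-(q-1)c$. Then $p'=e_{j'-1}+a$, and $p'<c$ by Lemma \ref{gaps}. The same lemma shows that the intervals $[e_l,e_l+a-1]$, for $l<j'$, are pairwise disjoint and contained in $[0,p'-1]$.

Let $\omega$ be a primitive $q$-th root of unity. The remainder of $\Phi$ modulo $z^c-\omega$ is
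\[
\Psi(z)=1-\omega^{q-1}z^{p'}+\sum_{l<j'}z^{e_l}E_l(z),\qquad E_l=(1-z)^{n+2}\sum_{h<q}\omega^hD_{l+hj'}.
\]
Each $E_l$ involves only the monomials $z,\dots,z^{a-1}$. Write $\Psi=\sum_{r<c}\psi_rz^r$. Since the intervals are disjoint,
\begin{equation}\label{coefficients}
\psi_0=1,\qquad\psi_{e_l}=0\ \text{ for }0<l<j',\qquad E_l(z)=\sum_{r=1}^{a-1}\psi_{e_l+r}z^r.
\end{equation}

{\bf Step 3.} By (\ref{product}) and (\ref{Phi}), $\Psi$ vanishes at every root of $z^c-\omega$ which is not a pole of $\HS_B$. As $\Psi$ is nonzero of degree less than $c$, some root $\zeta_0$ is a pole.

Let $d$ be the largest power of $q$ dividing $c$. The order of $\zeta_0$ is a power of $q$ and $\zeta_0^c=\omega$, so this order is $qd$. If $\zeta$ is any pole with $\zeta^c=\omega$, then the order of $\zeta/\zeta_0$ is a power of $q$ dividing $c$, so $(\zeta/\zeta_0)^d=1$. Hence $\Psi(\zeta_0z)$ is the product of $(z^c-1)/(z^d-1)$ and a polynomial of degree less than $d$. In other words, for $0\leq r<c$ the number $\psi_r\zeta_0^r$ depends only on $r$ modulo $d$.

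{\bf Step 4.} Let $\eta\neq1$ be a $d$-th root of unity. It is a power of $\zeta_0$, and $\eta^c=1$. By Lemma \ref{poles} and (\ref{product}) we get $\sum_{l<j'}\eta^{e_l}=0$. So the numbers $e_0,\dots,e_{j'-1}$ are equally distributed modulo $d$.

{\bf Step 5.} By Steps 3 and 4, the sum
\[
\sum_{l<j'}\psi_{e_l+r}\,\zeta_0^{\,e_l+r}
\]
takes the same value for $r=0,\dots,a-1$. For $r=0$ this value is $1$, by (\ref{coefficients}). Therefore
\[
\sum_{l<j'}\zeta_0^{\,e_l}E_l(z)=\sum_{r=1}^{a-1}(z/\zeta_0)^r.
\]
The left hand side is divisible by $(1-z)^{n+2}$. The right hand side is nonzero by Step 1, and all its roots are simple. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{family}]
Consider the set of points $b$ such that $|L_b|$ embeds $X_b$ as a hypersurface of the given prime degree. It is open, because $H^1(X_b,L_b)=0$ at such a point, so that all the sections extend, and very ampleness is an open condition. A closed point of its closure is the centre of an arc $\Spec\CC[[t]]$ whose generic point maps into the set. By Theorem \ref{main} the set is therefore also closed.
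\end{proof}

\begin{remark}\label{last}
Section \ref{seccone} and Proposition \ref{secant} apply to any counterexample to Mori's question. The assumption (\ref{hyp}) enters afterwards in two ways. First, it makes the curves of small slope the fibres of a map to $\Spec B$ such that $S$ is finite over $B[F]$; this is needed in Step 1 of Proposition \ref{basis}. Second, it makes $j$ and the orders of the poles of $\HS_B$ powers of one prime; this is needed in (\ref{additive}) and in the last proof. A complete answer along these lines would require a substitute for both facts, and we do not have one.
\end{remark}

\end{document}
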